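\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\f}{\mathbf}
\newcommand{\bb}{\mathbb}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\brho}{\boldsymbol\rho}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the delocalization transition\\
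for critical Erd\H{o}s--R\'enyi graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alt, Ducatez, and Knowles proved that the spectrum of the Erd\H{o}s--R\'enyi
graph $\bb G(N,d/N)$, with $d$ of order $\log N$, consists of a delocalized
and a semilocalized phase. We give short proofs for both phases, in the full
range of $d$ and with the same error bounds and probabilities.
Semilocalization follows by testing the eigenvalue equation against explicit
radial vectors. Delocalization follows from a sampling argument and a small
ball estimate, with no entrywise local law.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $A$ be the adjacency matrix of the Erd\H{o}s--R\'enyi graph
$\bb G=\bb G(N,d/N)$, and put $M:=A/\sqrt d$. This paper concerns the way in
which an eigenvector of $M$ distributes its mass over the vertices. For
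$d\geq C\log N$ every eigenvector is spread over the whole graph
\cite{EKYY,HKM}. For smaller $d$ some degrees are far from $d$, and the answer
depends on the eigenvalue $\lambda$. Alt, Ducatez, and Knowles \cite{ADK}
discovered a sharp transition at $|\lambda|=2$. For $0<|\lambda|<2$ all entries
of a normalized eigenvector are at most $N^{-1/2+o(1)}$. For $|\lambda|>2$
almost all of the mass lies near the few vertices whose degree is in resonance
with $\lambda$. We reprove these two statements,
\cite[Theorems 1.2 and 1.8]{ADK}.

In the semilocalized phase, the proof in \cite{ADK} constructs a block diagonal
approximation of a pruned graph and bounds one of its blocks by a radial
Combes--Thomas estimate. It imports the pruning and a series of estimates on
neighbourhoods from \cite{ADK19}. Here the approximation and the Combes--Thomas
estimate are replaced by one identity, \eqref{test}, and all estimates on
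neighbourhoods come from one first moment bound, Lemma \ref{lem:connected}.

In the delocalized phase, \cite{ADK} proves a local law for every entry of the
Green function. This requires the multilinear large deviation bounds of
\cite{HKM}, entrywise control of minors with a growing number of deleted
vertices, and a decoupling argument, all inside a bootstrap. Here the bootstrap
involves a single number, and no a priori bound on the largest entry is needed.

Beyond textbook facts, such as the inequalities of Bernstein and Azuma, we use
only the bound on the nonbacktracking matrix and the Ihara--Bass formula from
\cite{BBK}. They are stated in Appendix \ref{app:form}. They enter only in the
semilocalized phase, and they are inputs to \cite{ADK} as well. No result of
\cite{ADK,ADK19,HKM} is used. We do not treat the further results of
\cite{ADK}, such as the eigenvalue locations, the entrywise local law itself,
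and the extension to weighted graphs.

Several of our ideas come from earlier work. The radial profiles, the cutting
of edges at vertices of large degree, and the quadratic form bound of Lemma
\ref{lem:form} are due to \cite{ADK19,ADK}. The principle that most neighbours
of every vertex are typical is from \cite{ADK}. The distributional equation for
diagonal Green function entries is the cavity equation of \cite{AAT}; see
\cite{BL} for random graphs. Bordenave and Guionnet \cite{BG} combined a bound
of the type \eqref{sumrule} with Azuma's inequality to show concentration of
the empirical distribution of these entries. Applied directly, this works for
$\im z\gg N^{-1/2}$, whereas Lemma \ref{lem:sampling} reaches
$\im z=N^{-1+\kappa}$. Estimating an eigenvector through a lower bound on a
Schur complement goes back to \cite{ESY}, and related geometric arguments
appear in \cite{RV}. Closest in spirit to Section \ref{sec:deloc} is the recent
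work \cite{BCHHK}, which uses both such lower bounds and uniformly sampled
vertices. It covers all $d\to\infty$, and obtains a local law and
delocalization in an averaged sense, rather than for every eigenvector and
every vertex.

Other work after \cite{ADK} has determined the completely delocalized region
\cite{ADK22}, established a localized phase \cite{ADK24}, and proved optimal
delocalization bounds for $d\gtrsim(\log N)^2$ \cite{HK}. Directed and
bipartite graphs are treated through local laws in \cite{AT,AW}.
Semilocalization for inhomogeneous graphs of small mean degree is proved in
\cite{BK} with a different pruning.

\paragraph{Conventions.}
Constants $C,c>0$, and those implicit in $O(\cdot)$, may depend on the
parameters $\nu,\kappa$ of the theorems. They do not depend on the constant
$\cC$, which is chosen last and large. We assume that $N$ is large in terms of
$\nu$ and $\kappa$; for the remaining $N$ the theorems are vacuous once $\cC$
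is increased. Eigenvectors are real, and $\norm{\cdot}$ is the Euclidean norm
or the associated operator norm.

\subsection{Results -- the semilocalized phase}

Write $D_x$ for the degree of $x$, $\alpha_x:=D_x/d$, and $B_j(x)$ for the ball
of radius $j$ around $x$. All eigenvalues of $M$ except the largest are called
\emph{nontrivial}. With $\Lambda(\alpha):=\alpha/\sqrt{\alpha-1}$, the
\emph{resonant vertices} are
\[
\cW_{\lambda,\delta}:=\{x:\alpha_x\geq2,\ |\Lambda(\alpha_x)-\lambda|\leq\delta\}.
\]
We also set
\[
\xi:=\frac{\sqrt{\log N}}{d}\log d,\qquad
\xi_u:=\frac{\sqrt{\log N}}{d\,u},\qquad
r:=\lfloor(\log N)^{1/4}\rfloor .
\]

\begin{theorem}[Semilocalized phase]\label{thm:semi}
For every $\nu>0$ there is a constant $\cC$ such that, if
\begin{equation}\label{d_semi}
\cC\sqrt{\log N}\log\log N\leq d\leq3\log N,
\end{equation}
then the following is true with probability at least $1-\cC N^{-\nu}$. For
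every nontrivial eigenvalue $\lambda\geq2+\xi^{1/2}$ of $M$, with normalized
eigenvector $\f w$, and every $0<\delta\leq(\lambda-2)/2$, there are normalized
vectors $\f v(x)$, $x\in\cW_{\lambda,\delta}$, with disjoint supports, such
that
\begin{equation}\label{mass}
\sum_{x\in\cW_{\lambda,\delta}}\av{\f v(x),\f w}^2
\geq1-\cC\Bigl(\frac{\xi+\xi_{\lambda-2}}{\delta}\Bigr)^2 .
\end{equation}
The vector $\f v(x)$ is supported in $B_r(x)$, and for every integer $j\geq0$
\begin{equation}\label{decay}
\sum_{y\notin B_j(x)}\f v(x)_y^2\leq\frac{\alpha_x}{2(\alpha_x-1)^{j+1}}
\leq\frac1{(\alpha_x-1)^{j}} .
\end{equation}
\end{theorem}

The vectors $\f v(x)$ are explicit and radial; see \eqref{profile}. Negative
eigenvalues are covered by Remark \ref{rem:negative}. The statement in
\cite{ADK} has the larger radius $\lfloor c\sqrt{\log N}\rfloor$ and the
stronger assumption $\lambda\geq2+\cC\xi^{1/2}$.

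\begin{remark}
In the arXiv version of \cite[Theorem 1.2]{ADK}, the first bound of
\eqref{decay} appears without the factor $\alpha_x/2$. This is a misprint. The
profiles constructed there \cite[Definition 3.2]{ADK} have the tail
$\frac{\alpha_x}2(\alpha_x-1)^{-j-1}$, up to truncation. No other choice of
vectors can remove the factor. Indeed, the case $j=0$ would give
$\f v(x)_x^2\geq\frac{\alpha_x-2}{\alpha_x-1}$, and by \eqref{mass} the mass of
$\f w$ on $\cW_{\lambda,\delta}$ would be asymptotically at least twice the
value computed in \cite[Corollary 1.6]{ADK}.
\end{remark}

\subsection{Results -- the delocalized phase}

\begin{theorem}[Delocalized phase]\label{thm:deloc}
For all $\nu,\kappa>0$ there is a constant $\cC$ such that, if
\begin{equation}\label{d_deloc}
\cC\sqrt{\log N}\leq d\leq(\log N)^{3/2},
\end{equation}
then, with probability at least $1-\cC N^{-\nu}$, every normalized eigenvector
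$\f w$ of $M$ whose eigenvalue satisfies $\kappa\leq|\lambda|\leq2-\kappa$
obeys $\norm{\f w}_\infty^2\leq N^{-1+\kappa}$.
\end{theorem}

The proof also lets $\lambda$ approach the origin; see Remark \ref{rem:origin}.

\section{Basic definitions and overview of proofs}

\subsection{Basic definitions}

The vertex set is $[N]:=\{1,\dots,N\}$. We write $\f 1_S$ for the indicator
vector of $S\subset[N]$ and $\f 1_x:=\f 1_{\{x\}}$. The restrictions of a
vector, a matrix, and a graph to $S$ are $\f w|_S$, $M|_S$, and $\bb G|_S$. A
walk $(x_0,\dots,x_l)$ in $\bb G$ is \emph{nonbacktracking} if
$x_{i-1}\neq x_{i+1}$ for $0<i<l$. The adjacency matrix of a graph $\bb K$ is
$A^{\bb K}$. Taking the Hilbert--Schmidt norm of each block gives
\begin{equation}\label{HS}
\norm{A^{\bb K}}\leq\sqrt{2\ell}\quad
\text{if every component of $\bb K$ has at most $\ell$ edges.}
\end{equation}

A statement holds \emph{with very high probability} if, for each $\nu>0$, it
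fails with probability $O(N^{-\nu})$ when its constants are chosen suitably in
terms of $\nu$. This notion is stable under union bounds over $N^{O(1)}$
events. Throughout, $\sqrt{\log N}\leq d\leq(\log N)^{3/2}$.

\subsection{Small connected subgraphs}

The next two lemmas contain all that we need about the geometry of $\bb G$.
They are proved in Appendix \ref{app:graph}. The first says that a small
connected subgraph cannot contain many unusual degrees or many cycles. Let
$\psi(s):=(s^2/d)\wedge|s|$.

\begin{lemma}\label{lem:connected}
With very high probability, every connected subgraph $\bb F$ of $\bb G$ with
$n\leq N^{1/8}$ vertices and $n-1+\chi$ edges satisfies
\[
\sum_{y\in\bb F}\psi(D_y-d)+\chi\log N\leq5n\log d+C\log N .
\]
\end{lemma}

Here $D_y$ is the degree in $\bb G$. The case $n=1$ gives
\begin{equation}\label{maxdeg}
\max_xD_x\leq2d+C\log N .
\end{equation}

\begin{definition}
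Given $\cV\subset[N]$ and an integer $L\geq1$, a \emph{link} is a
nonbacktracking walk of length between $1$ and $L$ whose two endpoints,
possibly equal, lie in $\cV$. Let $\bb K(\cV,L)$ be the graph formed by the
first edges of all links.
\end{definition}

\begin{lemma}\label{lem:links}
On the event of Lemma \ref{lem:connected} the following holds. Let $0<u\leq1$,
$\cV\subset\{x:|\alpha_x-1|\geq u\}$, and $h:=(du^2)\wedge\log N$. If
$40L\log d\leq h$, then every component of $\bb K(\cV,L)$ has at most
$C(\log N)/h$ edges.
\end{lemma}

\subsection{Overview of proof in semilocalized phase}

Write $\lambda=t+1/t$ with $t>1$, and let $\cV$ be the set of vertices whose
degree is noticeably larger than $d$. Around $x\in\cV$ we take the radial
vector $\bphi_x$ that equals $1$ at $x$ and decays at the rate $t$. The point
is that this rate is set by the eigenvalue and not by the degree of $x$. Then
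$\bphi_x$ almost solves the eigenvalue equation away from $x$:
\[
(M-\lambda)\bphi_x\approx\frac{\alpha_x-1-t^2}{t}\,\f 1_x .
\]
We use this twice. Taking the scalar product with $\f w$ shows that $w_x$ is
small unless $\alpha_x\approx1+t^2$, which means
$\Lambda(\alpha_x)\approx\lambda$. Next, $\f w-\sum_{x\in\cV}w_x\bphi_x$
vanishes on $\cV$ and almost solves the eigenvalue equation on $\cV^c$. It is
therefore small, because $M|_{\cV^c}$ has no eigenvalue near $\lambda$.

\subsection{Overview of proof in delocalized phase}

Let $G=(M-z)^{-1}$. We first show that $G_{yy}$ is close to the Stieltjes
transform of the semicircle law for all but an exponentially small fraction of
the vertices $y$. To this end we delete $N^{\kappa/2}$ random vertices one by
one. Read forwards, this process samples the empirical distribution of the
$G_{yy}$. Read backwards, it attaches vertices with fresh independent edges.
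Comparing the two readings gives a self-consistent equation for the empirical
distribution.

It follows that a vertex $x$ of degree at least $d/2$ has many typical
neighbours. Now $\im(-1/G_{xx})$ is bounded below by $1/d$ times the squared
length of a sum of vectors, one for each neighbour. The typical neighbours
contribute almost orthogonal random steps, so the sum is not short, whatever
the other neighbours contribute. This bounds $G_{xx}$ and hence $w_x$.

Finally, the vertices of degree less than $d/2$ form small clusters, on which
we solve the eigenvalue equation. Only this step needs $\lambda$ to be away
from $0$.

\section{The semilocalized phase}\label{sec:semi}

In this section we assume \eqref{d_semi}, so that
$d^{-1/2}\leq\xi\leq2/\cC$. We work on the event of Lemma
\ref{lem:connected} and of Lemma \ref{lem:form} below. On this event the
argument is deterministic, so all objects may depend on $\lambda$.

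\subsection{Radial vectors and proof of Theorem \ref{thm:semi}}

Fix $\lambda,\f w,\delta$ as in the theorem. Let $J(s):=s+1/s$, define $t>1$ by
$J(t)=\lambda$, and set
\[
u:=1\wedge\frac{\lambda-2}4,\qquad \cV:=\{x:\alpha_x\geq1+u\},\qquad
\cW:=\cW_{\lambda,\delta}\subset\cV,\qquad \eps:=\xi+\xi_{\lambda-2}.
\]
For $x\in\cV$ put $t_x:=\sqrt{\alpha_x-1}$, so that $\Lambda(\alpha_x)=J(t_x)$.
From $\lambda-2\geq\xi^{1/2}$ we get
\begin{equation}\label{params}
du^2\geq\tfrac1{16}\sqrt{\log N}\log d,\qquad \xi_u\leq4/\log d,\qquad
\xi_u\leq4\eps .
\end{equation}
Moreover $(t-1)^2\geq\lambda-2\geq d^{-1/4}$, and so
\begin{equation}\label{trunc}
\tau^{1-r}\leq\exp\bigl(-c(\log N)^{1/8}\bigr)\leq\xi
\qquad\text{for all }\tau\geq(1+t)/2 .
\end{equation}

Let $\bb K:=\bb K(\cV,2r+2)$. For $x\in\cV$ let $S_0(x):=\{x\}$. For
$1\leq i\leq r+1$ let $S_i(x)\subset B_i(x)$ be the set of endpoints of the
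nonbacktracking walks of length $i$ from $x$ whose first edge is not in
$\bb K$. Define
\begin{equation}\label{profile}
\f s_i(x):=\frac{\f 1_{S_i(x)}}{\sqrt{|S_i(x)|}},\qquad
\bphi_x(\tau):=\f 1_x+\sqrt{\alpha_x}\sum_{i=1}^r\tau^{-i}\,\f s_i(x),
\end{equation}
and define the remainder $\brho_x(\tau)$ by
\begin{equation}\label{test}
\bigl(M-J(\tau)\bigr)\bphi_x(\tau)
=\frac{t_x^2-\tau^2}{\tau}\,\f 1_x+\brho_x(\tau).
\end{equation}
The theorem follows from two propositions, whose proofs are deferred to
Sections \ref{sec:radial} and \ref{sec:gap}.

\begin{proposition}\label{prop:radial}
The sets $S_i(x)$, for $x\in\cV$ and $0\leq i\leq r+1$, are nonempty and
pairwise disjoint. For all $b_x\in\bb R$ and $\tau_x\geq(1+t)/2$,
\[
\Bigl\|\sum_{x\in\cV}b_x\brho_x(\tau_x)\Bigr\|
\leq C\eps\,\Bigl\|\sum_{x\in\cV}b_x\bphi_x(\tau_x)\Bigr\| .
\]
\end{proposition}

\begin{proposition}\label{prop:gap}
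Every eigenvalue of $M|_{\cV^c}$ is at distance at least $(\lambda-2)/2$ from
$\lambda$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:semi}]
\emph{Step 1: the entries of $\f w$ on $\cV$.}
Take the scalar product of \eqref{test} with $\f w$ at $\tau=t$. The left-hand
side vanishes, so Proposition \ref{prop:radial} gives, for all $(b_x)$,
\[
\Bigl|\sum_{x\in\cV}b_x\frac{t_x^2-t^2}{t}\,w_x\Bigr|
\leq C\eps\Bigl(\sum_{x\in\cV}b_x^2\norm{\bphi_x(t)}^2\Bigr)^{1/2}.
\]
Since
$\norm{\bphi_x(t)}^2\leq1+\frac{\alpha_x}{t^2-1}=\frac{t_x^2+t^2}{t^2-1}$, we
have
\[
\frac{|t_x^2-t^2|}{t\,\norm{\bphi_x(t)}^2}\geq\gamma(t_x),\qquad\text{where}
\quad\gamma(s):=\Bigl(t-\frac1t\Bigr)\frac{|s-t|}{s\vee t}.
\]
Optimizing over $(b_x)$ therefore yields
\begin{equation}\label{key}
\sum_{x\in\cV}\gamma(t_x)^2\,w_x^2\,\norm{\bphi_x(t)}^2\leq C\eps^2 .
\end{equation}

Consider the interval $I:=\{s\geq1:|J(s)-\lambda|\leq\delta\}$. A vertex
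$x\in\cV$ is in $\cW$ if and only if $t_x\in I$. As $J$ is convex and $J(1)=2$,
we have $I\subset[(1+t)/2,\,2t-1]$. Thus $s\in I$ implies $s\leq t^2\wedge2t$,
and
\[
|J(s)-\lambda|=|s-t|\Bigl(1-\frac1{st}\Bigr)\leq2|s-t|(1-t^{-2})\leq4\gamma(s).
\]
In particular $\gamma\geq\delta/4$ at both endpoints of $I$. Since $\gamma(s)$
grows as $s$ moves away from $t$, the same holds outside $I$. Next, for
$x\in\cW$ we have $t_x^2-1\geq(t^2-1)/4$. Summing the geometric series and
using $t^{-2r}\leq1/2$, we get $\norm{\bphi_x(t_x)}\leq3\norm{\bphi_x(t)}$.
Hence \eqref{key} and the disjointness of the supports imply
\begin{equation}\label{two}
\Bigl\|\sum_{x\in\cW}(J(t_x)-\lambda)\,w_x\bphi_x(t_x)\Bigr\|\leq C\eps,\qquad
\Bigl\|\sum_{x\in\cV\setminus\cW}w_x\bphi_x(t)\Bigr\|\leq\frac{C\eps}\delta .
\end{equation}

\emph{Step 2: the remaining entries.}
Put $\tau_x:=t_x$ for $x\in\cW$ and $\tau_x:=t$ for $x\in\cV\setminus\cW$. The
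vector
\[
\f w':=\f w-\sum_{x\in\cV}w_x\bphi_x(\tau_x)
\]
vanishes on $\cV$. By \eqref{test}, on $\cV^c$ we have
\[
(M-\lambda)\f w'=-\sum_{x\in\cW}(J(t_x)-\lambda)\,w_x\bphi_x(t_x)
-\sum_{x\in\cV}w_x\brho_x(\tau_x).
\]
Propositions \ref{prop:radial} and \ref{prop:gap} and the first bound in
\eqref{two} give
\[
\delta\norm{\f w'}\leq C\eps+C\eps\norm{\f w-\f w'}
\leq2C\eps+C\eps\norm{\f w'} .
\]
We may assume $\delta\geq2C\eps$, since otherwise the right-hand side of
\eqref{mass} is negative. Then $\norm{\f w'}\leq4C\eps/\delta$. By the second
bound in \eqref{two}, $\f w$ is within distance $O(\eps/\delta)$ of the span of
the orthonormal vectors
\[
\f v(x):=\bphi_x(t_x)/\norm{\bphi_x(t_x)},\qquad x\in\cW .
\]
This is \eqref{mass}.

\emph{Step 3: decay.}
As $S_i(x)\subset B_i(x)$, the left-hand side of \eqref{decay} is at most
\[
\frac{\alpha_x\sum_{j<i\leq r}t_x^{-2i}}{1+\alpha_x\sum_{1\leq i\leq r}t_x^{-2i}}
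\leq\frac{\alpha_x\sum_{i>j}t_x^{-2i}}{1+\alpha_x\sum_{i\geq1}t_x^{-2i}}
=\frac{\alpha_x}{2(\alpha_x-1)^{j+1}} .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:radial}}\label{sec:radial}

\emph{Disjointness.}
Consider all walks that define the sets $S_i(x)$, including those of length
zero. Suppose that two different ones have the same endpoint. After deleting
their common final edges, we may assume that their last edges differ or that
exactly one has length zero. One of positive length, followed by the reversal
of the other, is then a link. So its first edge is in $\bb K$, a contradiction.

Thus these walks have distinct endpoints. The sets $S_i(x)$ are therefore
disjoint, and for each $x$ they are the generations of a tree rooted at $x$.
For $1\leq i\leq r$, a vertex $y\in S_i(x)$ is not in $\cV$, so $D_y\leq2d$.
Its neighbours in $\bb G$ are its parent and its $D_y-1$ children.

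\emph{Sizes.}
We drop the argument $x$. By \eqref{params} and $du^2\leq3\log N$, Lemma
\ref{lem:links} applies with $L=2r+2$. The components of $\bb K$ thus have at
most $C(\log N)/(du^2)=Cd\xi_u^2$ edges. In particular
$0\leq D_x-|S_1|\leq Cd\xi_u^2$. With \eqref{HS} and \eqref{params} we obtain
\begin{equation}\label{first}
\norm{A^{\bb K}}\leq C\eps\sqrt d,\qquad
\bigl|\sqrt{|S_1|/d}-\sqrt{\alpha_x}\bigr|\leq C\eps,\qquad |S_1|\geq d/2 .
\end{equation}
We claim that, for $1\leq i\leq r$,
\begin{equation}\label{spheres}
\sum_{y\in S_i}(D_y-1-d)^2\leq C\xi^2d^2|S_i|,\qquad
|S_{i+1}|=d|S_i|\,(1+O(\xi)).
\end{equation}
Suppose that $|S_j|\geq2|S_{j-1}|$ for $1\leq j\leq i$, which is true for
$i=1$. The tree on $S_0\cup\dots\cup S_i$ then has at most
$2|S_i|\leq2D_x(2d)^r\leq N^{1/8}$ vertices, by \eqref{maxdeg}. On $S_i$ we
have $\psi(D_y-d)=(D_y-d)^2/d$. Lemma \ref{lem:connected} and $|S_i|\geq d/2$
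give
\[
\sum_{y\in S_i}(D_y-d)^2\leq10d|S_i|\log d+Cd\log N\leq C|S_i|\log N\log d .
\]
This implies the first bound in \eqref{spheres}, with a constant independent of
$i$. The second follows from $|S_{i+1}|=\sum_{y\in S_i}(D_y-1)$ and
Cauchy--Schwarz. As $\xi$ is small, $|S_{i+1}|\geq2|S_i|$, and the induction
continues.

\emph{The action of $M$.}
The tree structure gives
\begin{align*}
A\f 1_x&=\f 1_{S_1}+A^{\bb K}\f 1_x,\qquad
A\f 1_{S_1}=\f 1_{S_2}+|S_1|\f 1_x,\\
A\f 1_{S_i}&=\f 1_{S_{i+1}}+d\,\f 1_{S_{i-1}}
+\sum_{y\in S_{i-1}}(D_y-1-d)\f 1_y\qquad(2\leq i\leq r).
\end{align*}
Normalizing, and using \eqref{first} and \eqref{spheres}, we find
\begin{align*}
M\f s_0&=\sqrt{\alpha_x}\,\f s_1+\f g_0+d^{-1/2}A^{\bb K}\f 1_x,\qquad
M\f s_1=\sqrt{\alpha_x}\,\f s_0+\f s_2+\f g_1,\\
M\f s_i&=\f s_{i-1}+\f s_{i+1}+\f g_i\qquad(2\leq i\leq r).
\end{align*}
Here $\f g_i=\f g_i(x)$ has norm $O(\eps)$ and is supported in
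$S_{i-1}\cup S_{i+1}$, with $S_{-1}:=\emptyset$. Inserting this in \eqref{test}
yields
\[
\brho_x(\tau)=\Bigl(\f g_0+\sqrt{\alpha_x}\sum_{i=1}^r\tau^{-i}\f g_i\Bigr)
+d^{-1/2}A^{\bb K}\f 1_x
+\sqrt{\alpha_x}\bigl(\tau^{-r}\f s_{r+1}-\tau^{-r-1}\f s_r\bigr).
\]
Set $\tau=\tau_x$, multiply by $b_x$, and sum over $x$. Each of the three terms
contributes $O(\eps)\norm{\sum_xb_x\bphi_x(\tau_x)}$. For the first, this holds
because each vertex lies in the support of at most two vectors $\f g_i(x)$. For
the second, use \eqref{first} and $\norm{\bphi_x(\tau)}\geq1$. For the third,
use \eqref{trunc}, $\norm{\bphi_x(\tau)}\geq\sqrt{\alpha_x}/\tau$, and the
disjointness of the supports. \qed

\subsection{Proof of Proposition \ref{prop:gap}}\label{sec:gap}

Write $M=H+\sqrt d\,\f e\f e^*$ with $\f e:=N^{-1/2}\f 1_{[N]}$. The next lemma
is derived from \cite{BBK} in Appendix \ref{app:form}.

\begin{lemma}\label{lem:form}
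With very high probability,
$\pm H\leq s+s^{-1}\diag(\alpha_x)+Cd^{-1/2}$ for all $s\geq1$, in the sense of
quadratic forms.
\end{lemma}

With $s=1$ and $\lambda-2\geq d^{-1/4}$ we get
\begin{equation}\label{Hsmall}
\norm{H|_{\cV^c}}\leq2+u+Cd^{-1/2}\leq\lambda-(\lambda-2)/2 .
\end{equation}
By interlacing, this bounds from above all eigenvalues of $M|_{\cV^c}$ except
the largest one, $\mu$. It remains to show that $\mu\geq2\lambda$.

The choice $s=\sqrt{3(\log N)/d}$ and \eqref{maxdeg} give
$\norm H\leq C\sqrt{(\log N)/d}=o(\sqrt d)$. Since $\lambda$ is nontrivial,
interlacing gives $\lambda\leq\norm H$. The entries of $H\f 1_{[N]}$ are
$\sqrt d\,(\alpha_x-1)$. Hence $|\cV|du^2\leq N\norm H^2$, so that
$|\cV|\leq CN\xi_u^2\leq N/2$. We conclude that
$\mu\geq\sqrt d\,|\cV^c|/N-\norm H\geq2\lambda$. \qed

\begin{remark}\label{rem:negative}
Theorem \ref{thm:semi} also holds for an eigenvector with eigenvalue
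$-\lambda\leq-2-\xi^{1/2}$. Replace $M$ by $-M$ and $\f s_i$ by $(-1)^i\f s_i$.
The proofs of the theorem and of Proposition \ref{prop:radial} are unchanged,
and Proposition \ref{prop:gap} follows from $-M\leq-H$ and \eqref{Hsmall}.
\end{remark}

\section{The delocalized phase}\label{sec:deloc}

In this section we assume \eqref{d_deloc} and, without loss of generality,
$\kappa<1$. Put $h:=(d/4)\wedge\log N$, so that
\begin{equation}\label{hd}
hd\geq\cC\log N,\qquad \log d=o(h).
\end{equation}
We call a quantity \emph{negligible} if it is at most $\ee^{-ch}$ for some
$c>0$ depending only on $\kappa$. Negative powers of $N$ are negligible, and a
negligible quantity remains so when multiplied by $O(d)$.

\subsection{Typical vertices and proof of Theorem \ref{thm:deloc}}

Throughout, $z=E+\ii\eta$ with $|E|\leq2-\kappa$ and $\eta\geq N^{-1+\kappa}$.
Let $G:=(M-z)^{-1}$ and $G^{(T)}:=(M|_{T^c}-z)^{-1}$ for $T\subset[N]$, and
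abbreviate $G^{(x)}:=G^{(\{x\})}$. The matrix $G$ is symmetric, and
$0\leq\im G\leq1/\eta$. We use the Schur complement formula, the Ward identity,
and the formula for a minor:
\begin{equation}\label{ids}
-\frac1{G_{xx}}=z+\frac1d\sum_{a,b\neq x}A_{xa}G^{(x)}_{ab}A_{bx},\qquad
\sum_y|G_{xy}|^2=\frac{\im G_{xx}}\eta,\qquad
G_{yy}-G^{(x)}_{yy}=\frac{G_{xy}^2}{G_{xx}} .
\end{equation}
The last two imply the deterministic bound
\begin{equation}\label{sumrule}
\sum_{y\neq x}\bigl|G_{yy}-G^{(x)}_{yy}\bigr|\leq1/\eta .
\end{equation}
All of these facts also hold for $G^{(T)}$ in place of $G$.

Let $m=m(z)$ be the Stieltjes transform of the semicircle law. It satisfies
$z+m=-1/m$ and $|m|\leq1$. It tends to $0$ as $\eta\to\infty$, and it extends
continuously to $\eta=0$ with $\im m>0$ for $|E|\leq2-\kappa$. Hence there is
$\beta\in(0,1/20]$, depending only on $\kappa$, such that for all our $z$
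\begin{equation}\label{beta}
\im(z+m)\geq20\beta,\qquad|1-m^2|\geq20\beta .
\end{equation}
The \emph{typical vertices} of the graph with $x$ removed are
\[
\cT_x:=\{y\neq x:|G^{(x)}_{yy}-m|\leq4\beta\}.
\]
In the next two propositions $\eta=N^{-1+\kappa}$, and the estimates are
uniform in $E$ and $x$.

\begin{proposition}\label{prop:typical}
With very high probability, $|\cT_x^c|/N$ is negligible.
\end{proposition}

\begin{proposition}\label{prop:high}
With very high probability, $D_x\geq d/2$ implies $|G_{xx}|\leq d$.
\end{proposition}

The first proposition serves to prove the second. Before proving them, we
deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm:deloc}]
Let $\eta=N^{-1+\kappa}$ and $\cV:=\{x:D_x<d/2\}$. Apply Proposition
\ref{prop:high} to all $x$ and all $E$ in a grid of mesh $\eta$. If
$|E-\lambda|\leq\eta$ then $\im G_{xx}\geq w_x^2/(2\eta)$ by the spectral
theorem. Hence
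\begin{equation}\label{highbound}
w_x^2\leq2d\eta\qquad\text{for all }x\notin\cV .
\end{equation}

Let $U$ be the vertex set of a component of $\bb G|_\cV$. The edges of
$\bb G|_\cV$ are those of $\bb K(\cV,1)$. By Lemma \ref{lem:links} with $u=1/2$
and by \eqref{hd}, the component has at most $C(\log N)/h\leq\kappa^2d/8$
edges. So $|U|\leq d$, and \eqref{HS} gives
\begin{equation}\label{cluster}
\norm{M|_U}\leq\sqrt{2C(\log N)/(hd)}\leq|\lambda|/2 .
\end{equation}
At $x\in U$ the eigenvalue equation reads
\[
\bigl((\lambda-M|_U)\,\f w|_U\bigr)_x=d^{-1/2}\sum_{y\notin\cV}A_{xy}w_y .
\]
By \eqref{highbound} and $D_x<d/2$, the right-hand side is at most $d\sqrt\eta$
in absolute value. Therefore $\norm{\f w|_U}^2\leq4d^3\eta/\lambda^2$.
Altogether $\norm{\f w}_\infty^2\leq N^{-1+2\kappa}$, and it remains to replace
$\kappa$ by $\kappa/2$.
\end{proof}

\begin{remark}\label{rem:origin}
The lower bound on $|\lambda|$ was used only from \eqref{cluster} on. For
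$d\leq\log N$ the same proof therefore covers
$\cC\sqrt{\log N}/d\leq|\lambda|\leq2-\kappa$. For $d=o(\log N)$ this range is
optimal up to the constant, since the localized tuning fork states of
\cite[Section 1.5]{ADK} have eigenvalues up to order $\sqrt{\log N}/d$.
\end{remark}

\subsection{Self-consistent equation and proof of Proposition \ref{prop:typical}}

A \emph{test function} is a function $f:\bb C\to\bb C$ whose supremum and
Lipschitz constant are bounded in terms of $\kappa$. Put
$\av f^{(T)}:=\frac1N\sum_{y\notin T}f(G^{(T)}_{yy})$ and
$\av f:=\av f^{(\emptyset)}$. Let $k:=\lfloor N^{\kappa/2}\rfloor$. Iterating
\eqref{sumrule} gives
\begin{equation}\label{delete}
\av f^{(T)}=\av f+O(N^{-\kappa/2})\qquad\text{whenever }|T|\leq k .
\end{equation}

With the graph held fixed, choose $j\in[k]$ uniformly. Then choose a set $S$
that contains each element of $[N]\setminus[j]$ independently with probability
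$d/N$. Write $\f P$ and $\f E$ for probability and expectation over $(j,S)$
only, and define $X$ by
\[
-\frac1X=z+\frac1d\sum_{a,b\in S}G^{([j])}_{ab}.
\]
Thus $X$ is the diagonal Green function entry at a newly attached vertex. Its
law is close to the empirical distribution of the $G_{yy}$.

\begin{lemma}[Self-consistent equation]\label{lem:sampling}
For each $z$ and each deterministic test function $f$, with very high
probability,
\begin{equation}\label{sce}
|\av f-\f Ef(X)|\leq N^{-\kappa/5}.
\end{equation}
\end{lemma}

\begin{proof}
We compare both terms with
$\Sigma:=\frac1k\sum_{j=1}^kf\bigl(G^{([j-1])}_{jj}\bigr)$, where
$[0]:=\emptyset$. By Azuma's inequality, an average of $k$ bounded martingale
differences is at most $N^{-\kappa/5}/3$ in absolute value, except with
probability $4\exp(-cN^{\kappa/10})$.

Let $\mathcal F_j$ be generated by $A|_{[N]\setminus[j]}$, so that
$\mathcal F_k\subset\dots\subset\mathcal F_0$. The $j$th summand of $\Sigma$ is
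$\mathcal F_{j-1}$-measurable. By the Schur complement formula,
\[
\frac1k\sum_{j=1}^k\bb E\bigl[f\bigl(G^{([j-1])}_{jj}\bigr)\bigm|\mathcal F_j\bigr]
=\f Ef(X).
\]
So $\Sigma-\f Ef(X)$ is an average of martingale differences, taken in the
order $j=k,\dots,1$.

On the other hand, relabelling the vertices changes neither $\av f$ nor the law
of $A$. Let $x_1,\dots,x_k$ be sampled uniformly without replacement,
independently of $A$, and let $T_j:=\{x_1,\dots,x_{j-1}\}$. Then
$\Sigma-\av f$ has the same law as
\[
\frac1k\sum_{j=1}^kf\bigl(G^{(T_j)}_{x_jx_j}\bigr)-\av f .
\]
Given $A,x_1,\dots,x_{j-1}$, the $j$th summand has mean
$\frac N{N-j+1}\av f^{(T_j)}=\av f+O(N^{-\kappa/2})$, by \eqref{delete}. A
second application of Azuma's inequality, in the order $j=1,\dots,k$, finishes
the proof.
\end{proof}

We need three test functions. Let $\varphi(\zeta):=1\wedge(|\zeta|-1)_+$, which
is $0$ for $|\zeta|\leq1$ and $1$ for $|\zeta|\geq2$. Set
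\[
f_0(\zeta):=\zeta\bigl(1-\varphi(\beta\zeta/2)\bigr),\qquad
f_1(\zeta):=\varphi(\beta\zeta),\qquad
f_2(\zeta):=\varphi\Bigl(\frac{\zeta-m}{2\beta}\Bigr).
\]
Thus $\av{f_0}$ is a truncated normalized trace, $\av{f_1}$ counts large
entries, and $\av{f_2}$ counts atypical ones. The bootstrap is run on the
number $\Delta:=\av{f_0}-m$.

\begin{lemma}[Stability]\label{lem:stability}
Fix $z$ and a graph for which \eqref{sce} holds for $f_0,f_1,f_2$. If
$|\Delta|\leq\beta$, then $|\Delta|\leq\beta/2$ and $\av{f_2}$ is negligible.
\end{lemma}

\begin{proof}
Call an event \emph{likely} if its complement has negligible
$\f P$-probability. The probability estimates below are made conditionally on
$j$, and are uniform in $j$. Write $R:=G^{([j])}$ and
$U:=\{a:|R_{aa}|\leq4/\beta\}$. Since $f_0(R_{aa})=0$ for $a\notin U$, we have
$-1/X=z+Y_1+Y_2+Y_3$, where
\[
Y_1:=\frac1d\sum_{a\in S}f_0(R_{aa}),\qquad
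Y_2:=\frac1d\sum_{a\in S\cap U}\bigl(R_{aa}-f_0(R_{aa})\bigr)
+\frac1d\sum_{a,b\in S\setminus U}R_{ab},
\]
and $Y_3$ is the sum of $R_{ab}/d$ over distinct $a,b\in S$ of which at least
one is in $U$.

The term $Y_1$ is a sum of independent variables of size $O(1/d)$ and total
variance $O(1/d)$. Its mean is
$\av{f_0}^{([j])}=m+\Delta+O(N^{-\kappa/2})$. By Bernstein's inequality,
$|Y_1-m-\Delta|\leq\beta^2/2$ is likely. By Cauchy--Schwarz and the Ward
identity, the mean of $|Y_3|$ is at most
\[
\frac{2d}{N^2}\sum_{a\in U}\sum_b|R_{ab}|
\leq2d\Bigl(\frac4{\beta N\eta}\Bigr)^{1/2},
\]
which is negligible. So it is likely that
\begin{equation}\label{cavity}
-1/X=z+m+\Delta'+Y_2\qquad\text{with}\quad|\Delta'-\Delta|\leq\beta^2 .
\end{equation}

We have no bound on the size of $Y_2$, but $\im R\geq0$ implies
$\im Y_2\geq0$. Hence \eqref{cavity} and \eqref{beta} give $|X|\leq1/\beta$,
that is, $f_1(X)=0$. By \eqref{sce} and \eqref{delete}, $\av{f_1}^{([j])}$ is
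therefore negligible for every $j$. Now $Y_2=0$ unless $S$ contains some $a$
with $|R_{aa}|>2/\beta$, and this has probability at most $d\av{f_1}^{([j])}$.
So it is likely that \eqref{cavity} holds with $Y_2=0$. In that case
$X=m/(1-m\Delta')$, and $|\Delta'|\leq2\beta$ gives
\[
|X-m-m^2\Delta|\leq\beta^2+2|\Delta'|^2\leq9\beta^2 .
\]
In particular $|X-m|\leq2\beta$, so that $f_2(X)=0$ and $f_0(X)=X$. Now
\eqref{sce} for $f_2$ shows that $\av{f_2}$ is negligible. For $f_0$ it gives
$|\Delta-m^2\Delta|\leq10\beta^2$, and hence $|\Delta|\leq\beta/2$ by
\eqref{beta}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:typical}]
With very high probability, \eqref{sce} holds for $f_0,f_1,f_2$ at all points
$z_l:=z+\ii lN^{-3}$, $0\leq l\leq N^4$. For $l=N^4$ we have
$|\Delta|\leq2/N$. Since $G_{yy}$ and $m$ are $N^2$-Lipschitz, $\Delta$ changes
by $O(1/N)$ between consecutive points. By Lemma \ref{lem:stability} and
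downward induction on $l$, we have $|\Delta|\leq\beta$ at every $z_l$. Hence
$\av{f_2}$ is negligible at $z_0=z$. Finally,
$|\cT_x^c|/N\leq\av{f_2}^{(x)}+1/N$, and we conclude by \eqref{delete}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:high}}

Condition on the graph with $x$ removed. This determines $G^{(x)}$ and $\cT_x$,
and by Proposition \ref{prop:typical} we may assume
$|\cT_x^c|\leq N\ee^{-ch}$. The set $S$ of neighbours of $x$ contains each
other vertex independently with probability $d/N$. A union bound and
\eqref{hd} give
\[
\bb P\bigl(|S\setminus\cT_x|\geq d/4\bigr)\leq(d\ee^{-ch})^{d/4}
\leq\ee^{-chd/8}\leq N^{-\nu}
\]
for large enough $\cC$. Condition also on $S\setminus\cT_x$ and on
$n:=|S\cap\cT_x|$. By this estimate and \eqref{maxdeg}, it suffices to treat
$d/4\leq n\leq(\log N)^2$. We can write $S\cap\cT_x=\{a_1,\dots,a_n\}$, where
the $a_i$ are sampled uniformly from $\cT_x$ without replacement.

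Define the real vectors
\[
\f q_a:=(\im G^{(x)})^{1/2}\f 1_a,\qquad
\f p_i:=\sum_{a\in S\setminus\cT_x}\f q_a+\f q_{a_1}+\dots+\f q_{a_i}
\qquad(0\leq i\leq n).
\]
By \eqref{ids}, $\im(-1/G_{xx})=\eta+\norm{\f p_n}^2/d$. It is therefore enough
to show that $\norm{\f p_n}>1$. For $a\in\cT_x$, \eqref{beta} and $|m|\leq1$
give $2\beta\leq\norm{\f q_a}^2\leq4$. Moreover, for every vector $\f p$,
\begin{equation}\label{bessel}
\sum_a\av{\f p,\f q_a}^2=\av{\f p,\im G^{(x)}\f p}\leq N^{1-\kappa}\norm{\f p}^2 .
\end{equation}
Call step $i$ \emph{exceptional} if
$|\av{\f p_{i-1},\f q_{a_i}}|>N^{-\kappa/4}\norm{\f p_{i-1}}$. Given the
earlier steps, $a_i$ is uniform on at least $N/2$ vertices. By \eqref{bessel},
at most $N^{1-\kappa/2}$ of them make the step exceptional. The probability of
$K$ or more exceptional steps is thus at most
$(2nN^{-\kappa/2})^K\leq N^{-\nu}$, for $K:=\lceil4\nu/\kappa\rceil$.

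Suppose that there are fewer than $K$ exceptional steps and that
$\norm{\f p_n}\leq1$. Then $\norm{\f p_i}\leq1+2n$ for all $i$, so each step
that is not exceptional satisfies
\[
\norm{\f p_i}^2-\norm{\f p_{i-1}}^2\geq2\beta-2N^{-\kappa/4}(1+2n)\geq\beta .
\]
The norm can therefore decrease only at exceptional steps, and by at most $2$
each time. Hence in fact $\norm{\f p_i}\leq1+2K$ for all $i$. Summing the
increments of the squared norm, we obtain
\[
1\geq\norm{\f p_n}^2\geq(n-K)\beta-K(1+2K)^2 .
\]
This is false for large $N$, since $n\geq d/4$. \qed

\appendix
\section{Appendices}

\subsection{Connected subgraphs -- proof of Lemmas \ref{lem:connected} and
\ref{lem:links}}\label{app:graph}

\begin{proof}[Proof of Lemma \ref{lem:connected}]
Adding edges to $\bb F$ increases the left-hand side, so we may assume
$\bb F=\bb G|_U$ with $|U|=n$. For $y\in U$ let $D_y^U$ be the number of
neighbours of $y$ outside $U$. For fixed $U$ these are independent binomial
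variables with mean in $[d-1,d]$, and they are independent of $\bb G|_U$.
Bernstein's inequality gives
$\bb P(|D_y^U-\bb ED_y^U|\geq s)\leq2\ee^{-3\psi(s)/8}$. Integrating, and using
that $\psi$ is $2$-Lipschitz, we get
$\bb E\,\ee^{\psi(D_y^U-d)/4}\leq5\ee^{1/2}\leq9$. By Cayley's formula,
$\bb G|_U$ is connected with $n-1+\chi$ edges with probability at most
$n^{n-2}n^{2\chi}(d/N)^{n-1+\chi}$.

Consider the sum
\[
Z:=\sum_U(30d)^{-|U|}N^{\chi(U)/2}\prod_{y\in U}\ee^{\psi(D_y^U-d)/4}
\]
over all $U$ with $1\leq|U|\leq N^{1/8}$ and $\bb G|_U$ connected, where
$|U|-1+\chi(U)$ is the number of edges of $\bb G|_U$. Using
$\binom Nn\leq(\ee N/n)^n$, we find
\[
\bb EZ\leq N\sum_{n\leq N^{1/8}}\Bigl(\frac{9\ee}{30}\Bigr)^n
\sum_{\chi\geq0}\Bigl(\frac{n^2d}{\sqrt N}\Bigr)^\chi\leq CN .
\]
So $Z\leq N^{\nu+1}$ with probability at least $1-CN^{-\nu}$. Every term of $Z$
then obeys the same bound, that is,
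\[
\sum_{y\in U}\psi(D_y^U-d)+2\chi\log N\leq4n\log(30d)+4(\nu+1)\log N .
\]
Since $\sum_{y\in U}(D_y-D_y^U)=2(n-1+\chi)$, replacing $D_y^U$ by $D_y$ costs
at most $4(n+\chi)$. The claim follows because $d$ and $N$ are large.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:links}]
Take a connected subgraph of $\bb K(\cV,L)$ with $\ell$ edges, where
$1\leq\ell\leq\log N$. For each of its edges choose a link that starts with it,
and let $\bb F$ be the union of these links. Then $\bb F$ is connected and has
$n\leq2L\ell\leq N^{1/8}$ vertices. Say that it has $n-1+\chi$ edges, and that
$k$ of its vertices are in $\cV$.

Links do not backtrack, so the other $n-k$ vertices have degree at least two in
$\bb F$. Each of the $\ell$ edges has an endpoint in $\cV$. Summing the
$\bb F$-degrees of the vertices in $\cV$ therefore gives
\[
\ell\leq2(n-1+\chi)-2(n-k)\leq2(k+\chi).
\]
As $\psi(D_x-d)\geq du^2$ for $x\in\cV$, Lemma \ref{lem:connected} yields
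\[
h\ell/2\leq h(k+\chi)\leq10L\ell\log d+C\log N\leq h\ell/4+C\log N .
\]
Thus $\ell\leq4C(\log N)/h$. This is less than $\lfloor\log N\rfloor$, because
$h\geq40\log d$ is large. A component with more than $\log N$ edges would
contain a connected subgraph with exactly $\lfloor\log N\rfloor$ edges. So no
such component exists, and the bound applies to every component.
\end{proof}

\subsection{Quadratic form estimate -- proof of Lemma \ref{lem:form}}
\label{app:form}

Let $W:=(A-\bb EA)/\sqrt d=H+\sqrt d/N$. Its entries above the diagonal are
independent and centred, with $|W_{xy}|\leq d^{-1/2}$ and
$\bb EW_{xy}^2\leq1/N$. Its nonbacktracking matrix is the $N^2\times N^2$
matrix $B$ with entries
$B_{(x,y),(a,b)}:=W_{ab}\,\delta_{ya}(1-\delta_{xb})$. We use two results of
Benaych-Georges, Bordenave, and Knowles, specialized to $W$.
\begin{enumerate}
\item[(a)] \cite[Theorem 2.5]{BBK}. There are universal constants $C,c>0$ such
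that, for $1\leq d\leq N^{1/5}$ and $\theta\geq0$, the spectral radius of $B$
satisfies
\[
\bb P(\rho(B)\geq1+\theta)\leq CN^{3-c\sqrt d\log(1+\theta)}.
\]
\item[(b)] \cite[Lemma 4.1]{BBK}. A real number $t$ with $|t|>d^{-1/2}$ is an
eigenvalue of $B$ if and only if the matrix $P(t)$ is singular, where
\[
P_{xy}(t):=\delta_{xy}\Bigl(1+\sum_a\frac{W_{xa}^2}{t^2-W_{xa}^2}\Bigr)
-\frac{tW_{xy}}{t^2-W_{xy}^2}.
\]
\end{enumerate}

By (a), $\rho(B)<1+Cd^{-1/2}$ with very high probability, for some $C\geq1$.
Let $s\geq1$ and $t:=s+Cd^{-1/2}$. The symmetric matrix $P$ tends to the
identity at $\pm\infty$, so (b) and continuity show that $P(\pm t)$ is positive
definite. Write
\[
\frac{t^2W_{xy}}{t^2-W_{xy}^2}=W_{xy}+Y_{xy},\qquad
Y_{xy}:=\frac{W_{xy}^3}{t^2-W_{xy}^2}.
\]
From $tP(\pm t)\geq0$ and $\mp Y\leq\diag(\sum_y|Y_{xy}|)$ we get
\[
\pm W\leq t+\diag\Bigl(\sum_y\frac{tW_{xy}^2+|W_{xy}|^3}{t^2-W_{xy}^2}\Bigr)
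=t+\diag\Bigl(\sum_y\frac{W_{xy}^2}{t-|W_{xy}|}\Bigr).
\]
The lemma follows from $t-|W_{xy}|\geq s$ and
$\sum_yW_{xy}^2\leq\alpha_x+d/N$. \qed

\end{document}
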